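\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PD}{PD}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Geodesics and nonsqueezing for the one sided Hofer seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

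\begin{document}
\maketitle

\begin{abstract}
McDuff described the geodesics of the sum $\rho^++\rho^-$ of the one sided Hofer seminorms on $\Ham(M,\om)$ when $M$ is weakly exact or is $\CP^n$. We show that on every closed symplectic manifold this sum either vanishes identically or gives each smooth path its Hofer length. In the second case its locally shortest paths are the Hofer geodesics. Short pieces of these paths realize the distance exactly, provided there is no sequence of loops whose positive lengths tend to $0$ while their Seidel valuations tend to $-\infty$. There is no such sequence on any smooth complete intersection. The exact statement rests on a proof that, on every closed manifold, the nonsqueezing theorem holds without a weight for the fibrations given by short loops. Our bound on the length of these loops is optimal in every dimension.
\end{abstract}

\section{Introduction}

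Hofer's norm $\rho$ is obtained by minimizing the sum of the positive and negative lengths of a Hamiltonian path. Minimizing the two lengths separately gives the smaller seminorm $\rho^++\rho^-$, which Polterovich asked about in~\cite{Pbk}. The main result of McDuff's paper~\cite[Theorem~1.6]{Mc} says that the geodesics of $\rho$ are the paths with a fixed maximum and a fixed minimum at each moment. It says the same for $\rho^++\rho^-$ if $M$ is weakly exact or is $\CP^n$. In~\cite{Mmon} she showed that $\rho^++\rho^-$ is a norm on a larger class of closed manifolds, on which the asymptotic spectral invariants descend to $\Ham$, but did not determine its geodesics there.

Here we treat $\rho^++\rho^-$ on an arbitrary closed connected symplectic manifold $(M,\om)$ of dimension $2n$. There are two independent arguments. The first is soft, and finds the speed of a path as soon as $\rho^+$ is nonzero on a single element. The second uses the quantum homology of fibrations over $S^2$ and gives exact values.

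\subsection{The seminorms}

We follow the conventions of~\cite{Mc}, and use the numbering of its 2006 revision. Write $\av H$ for the mean value of a function on $M$, and $\phi^H$ for the time $1$ map of a Hamiltonian $H_t$. The path generated by $H_t$ has lengths
\[
\Ll^+(H)=\int_0^1\bigl(\max H_t-\av{H_t}\bigr)\,dt,\qquad
\Ll^-(H)=\Ll^+(-H),\qquad \Ll=\Ll^++\Ll^-.
\]
Their infima over all paths from the identity to $\phi\in\Ham=\Ham(M,\om)$ are $\rho^+(\phi)$, $\rho^-(\phi)$ and $\rho(\phi)$. The infima of $\Ll^\pm$ over a homotopy class of paths define $\tilde\rho^\pm$ on the universal cover, and $\rho_f(\phi)$ is the infimum of $\tilde\rho^++\tilde\rho^-$ over the lifts of $\phi$. All these functions are subadditive and conjugation invariant, and
\[
\rho_a:=\rho^++\rho^-\;\le\;\rho_f\;\le\;\rho .
\]
Because $\Ham$ is simple, $\rho_a$ is either zero or a norm.

Put $\Ll_\nu=\Ll^\pm$ for $\nu=\rho^\pm$, and $\Ll_\nu=\Ll$ for the other seminorms. The length that $\nu$ itself assigns to a path $\gamma=\{\phi_t\}$ is
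\[
\len_\nu(\gamma)=\sup_{t_0<\dots<t_N}\;\sum_i\nu(\phi_{t_{i+1}}\phi_{t_i}^{-1}).
\]

\begin{defn}
A smooth path $\gamma$ is {\bf regular} if its generating Hamiltonian is nonconstant on $M$ at every time. A regular path is {\bf locally shortest} for $\nu$ if each sufficiently short piece minimizes $\len_\nu$ among all smooth paths with the same endpoints. It is a {\bf $\nu$-geodesic} if each sufficiently short piece satisfies $\nu(\phi_{t'}\phi_t^{-1})=\Ll_\nu(\gamma|_{[t,t']})$.
\end{defn}

The second notion is the one used in~\cite{Mc}. A path has a {\bf fixed maximum} if one point of $M$ maximizes all the functions $H_t$. It has one {\bf at each moment} if this is true of all its sufficiently short pieces. Fixed minima are defined in the same way.

\subsection{Results on geodesics}

For $\la\in\pi_1(\Ham)$, written additively, put $\ell^\pm(\la)=\tilde\rho^\pm(\la)$. Let $S(\la)$ be the Seidel element of $\la$, normalized by the coupling class, and let $v$ be the valuation on quantum homology (see \S\ref{ss:prelim}). The asymptotic valuation
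\[
w(\la)=\lim_{m\to\infty}\frac{v(S(m\la))}{m}
\]
is subadditive and positively homogeneous, and $-\ell^-(\la)\le w(\la)\le\ell^+(\la)$.

\begin{defn}
$M$ has {\bf lopsided loops} if there is a sequence $\la_i\in\pi_1(\Ham)$ with $\ell^+(\la_i)\to0$ and $w(\la_i)\to-\infty$.
\end{defn}

Such a sequence has $\ell^-(\la_i)\to\infty$. It is therefore an extreme case of the asymmetric short loops of~\cite[Definition~1.14]{Mc}.

\begin{thm}\label{thm:main}
Let $(M,\om)$ be any closed connected symplectic manifold.
\begin{itemize}
\item[(i)] Either $\rho^+$ and $\rho^-$ vanish identically, or $\rho_a$ is a norm and every smooth path $\gamma$ satisfies
\[
\len_{\rho^\pm}(\gamma)=\Ll^\pm(\gamma),\qquad \len_{\rho_a}(\gamma)=\Ll(\gamma).
\]
In the second case, a regular path is locally shortest for $\rho_a$ if and only if it has a fixed maximum and a fixed minimum at each moment.
\item[(ii)] Suppose that $M$ has no lopsided loops. Then the second case holds. A regular path is a $\rho^+$-geodesic if and only if it has a fixed maximum at each moment, a $\rho^-$-geodesic if and only if it has a fixed minimum at each moment, and a $\rho_a$-geodesic if and only if it has both. On a $C^2$-neighborhood of the identity, $\rho_a=\rho_f=\rho$, and each of $\rho^\pm$ vanishes only at the identity.
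\end{itemize}
\end{thm}

As in~\cite{Mc}, a $C^2$-neighborhood consists of the time $1$ maps of $C^2$-small Hamiltonians. For autonomous flows we can say how long minimality lasts. Let
\[
\hbar=\min\{\om(B): B\ne0,\ \text{some } n_M(a,b,c;B)\ne0\},\qquad
r_w=\inf\{\ell^+(\la):w(\la)<0\},
\]
where $n_M$ is the genus zero Gromov--Witten invariant. Each number is $\infty$ if the corresponding set is empty. One always has $\hbar>0$, and we will see that $r_w=0$ exactly when there are lopsided loops. An autonomous Hamiltonian is {\bf slow} if there is no nonconstant contractible orbit of period less than $1$, either for its flow or for the linearized flow at a critical point.

\begin{prop}\label{prop:slow}
If $H$ is slow and $\Ll(H)\le\min\bigl(r_w,\hbar/(n+1)\bigr)$, then $\rho^\pm(\phi^H)=\Ll^\pm(H)$. For no $n$ can the constant $\hbar/(n+1)$ be increased.
\end{prop}

\subsection{Short loops and nonsqueezing}

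Let $P_\la\to S^2$ be the fibration with fiber $M$ and clutching loop $\la$. If $\Omega$ is a symplectic form on $P_\la$ extending the forms on the fibers and inducing the given orientation, put $\area(P_\la,\Omega)=\vol(P_\la,\Omega)/\vol(M,\om)$. By~\cite[Lemma~1.13]{Mc}, the infimum of these areas is $\ell^+(\la)$. The {\bf nonsqueezing theorem holds for $\la$} if, for all such $\Omega$, each symplectic ball $B^{2n+2}(r)$ in $(P_\la,\Omega)$ satisfies $\pi r^2\le\area(P_\la,\Omega)$.

McDuff proved this for short loops when $M$ is spherically rational. For general $M$ she obtained the inequality up to an additive weight, and left open whether the weight can be removed; see~\cite[Propositions~1.17, 1.18, Remark~4.15]{Mc}. It can.

\begin{thm}\label{thm:ns}
Let $(M,\om)$ be any closed connected symplectic manifold. The nonsqueezing theorem holds for $\la\in\pi_1(\Ham)$ under either of the following conditions:
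\begin{itemize}
\item[(a)] $\ell^+(\la)+\ell^-(\la)<\hbar$;
\item[(b)] $\ell^+(\la)<w(\la)+\hbar/(n+1)$.
\end{itemize}
Moreover, (b) implies that $w(\la)=0$. In every dimension there is a loop which gives equality in both (a) and (b) and for which nonsqueezing fails.
\end{thm}

In particular, nonsqueezing holds whenever $\ell^+(\la)<\min(r_w,\hbar/(n+1))$, with no assumption on $\ell^-(\la)$. This answers~\cite[Question~5.4]{Mlec} for all manifolds without lopsided loops.

\subsection{Manifolds without lopsided loops}

There are no lopsided loops if $w\ge0$ on $\pi_1(\Ham)$. This is so when $\pi_1(\Ham)$ is a torsion group, and for the manifolds on which~\cite{Mmon} shows that the asymptotic spectral invariants descend, since $w=0$ in these cases. Here are further conditions. Let $h\in H_{2n-2}(M;\R)$ be dual to $[\om]$, and let $h^k$ be its classical powers.

\begin{prop}\label{prop:ex}
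There are no lopsided loops in any of the following cases.
\begin{itemize}
\item[(i)] The seminorms $\rho_a$ and $\rho_f$ define the same topology.
\item[(ii)] $[\om]=\kappa c_1$ on $\pi_2(M)$ for some $\kappa\in\R$, and quantum multiplication by $h$ preserves the span of $[M],h,\dots,h^n$.
\item[(iii)] $M$ is a smooth complete intersection in a projective space, with the Fubini--Study form.
\end{itemize}
In cases (ii) and (iii), $w$ vanishes identically.
\end{prop}

In case (ii), $w$ is up to sign Polterovich's action--Maslov homomorphism~\cite{Pac}. For earlier results on its vanishing see~\cite{Mmon,Br}.

\begin{rmk}
One would like the conclusions of Theorem~\ref{thm:main}(ii) to follow from the sole assumption that $\rho_a$ is a norm. We do not prove this. A counterexample would need lopsided loops, and on it $\rho_a$ would be a norm that has Hofer's length function but a strictly coarser topology than $\rho_f$. Nor do we determine the manifolds on which $\rho^\pm$ vanish.
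\end{rmk}

\noindent{\bf Organization of the paper.} Theorem~\ref{thm:main}(i) is proved in \S\ref{sec:speed}. In \S\ref{sec:geod} the exact results on geodesics are deduced from the nonsqueezing results of \S\ref{sec:qh}. The examples, including those showing that the constants are optimal, are in \S\ref{sec:ex}.

\section{The speed of a path}\label{sec:speed}

In this section volumes are normalized so that $\vol M=1$. We quote two facts about the action of $\Ham$ on $M$.

\begin{itemize}
\item {\it Averaging} (Polterovich~\cite[2.1.B]{Perg}). For every continuous function $G$ and every $\eps>0$, there are $g_1,\dots,g_m\in\Ham$ with $|\frac1m\sum_j G\circ g_j-\av G|<\eps$ everywhere.
\item {\it Katok's Basic Lemma}~\cite{K}. If $Z,B\subset M$ are open and $\vol Z<\vol B$, then $\vol(Z\setminus g^{-1}B)$ can be made arbitrarily small by a choice of $g\in\Ham$.
\end{itemize}

Katok's lemma was applied to invariant norms by Ostrover--Wagner~\cite{OW}. Their work and its sequels, such as~\cite{BS}, compare biinvariant Finsler metrics with Hofer's metric. We need a one sided comparison with the exact constant.

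\subsection{The infinitesimal seminorm}

The path $(\phi^K_t)^{-1}\phi^H_t$ is generated by $(H_t-K_t)\circ\phi_t^K$. Hence, for all $\theta,\theta'\in\Ham$,
\begin{equation}\label{eq:comp}
\rho^+(\theta\phi^H\theta')\le\rho^+(\theta\phi^K\theta')+\Ll^+(H-K).
\end{equation}
For $H\in C^\infty(M)$ put $f(H)=\rho^+(\phi^H)+\av H$. Then $f(0)=0$, and \eqref{eq:comp} gives
\begin{equation}\label{eq:lip}
f(H)-f(K)\le\max(H-K).
\end{equation}

\begin{lemma}\label{le:q}
The limit $q(H)=\lim_{s\to0^+}f(sH)/s$ exists and equals $\sup_{s>0}f(sH)/s$. The functional $q$ is sublinear and $\Ham$-invariant, and $q(H)\le\max H$. If $\gamma$ is generated by $H_t$, then
\[
\len_{\rho^\pm}(\gamma)=\int_0^1\bigl(q(\pm H_t)\mp\av{H_t}\bigr)\,dt .
\]
\end{lemma}

\begin{proof}
The function $s\mapsto f(sH)$ is subadditive and Lipschitz. So for fixed $\tau>0$ we have $f(\tau H)\le\lfloor\tau/s\rfloor f(sH)+O(s)$, and therefore $f(\tau H)/\tau\le\liminf_{s\to0^+}f(sH)/s$. This proves the first claim.

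Invariance and positive homogeneity are clear, and $q(H)\le\max H$ by \eqref{eq:lip}. The path $\phi^{tH}\phi^{tK}$, $0\le t\le s$, is generated by a Hamiltonian within $O(s)$ of $H+K$. Its endpoint is therefore at Hofer distance $O(s^2)$ from $\phi^{s(H+K)}$, which gives $q(H+K)\le q(H)+q(K)$.

In the same way, $\phi_{t+s}\phi_t^{-1}$ is at Hofer distance $O(s^2)$ from the time $1$ map of the autonomous function $sH_t$. The functionals $H\mapsto f(sH)/s$ are $1$-Lipschitz in the sup norm by \eqref{eq:lip}, so they converge to $q$ uniformly on the compact set $\{\pm H_t\}$. Thus
\[
\rho^\pm(\phi_{t+s}\phi_t^{-1})=s\bigl(q(\pm H_t)\mp\av{H_t}\bigr)+o(s)
\]
uniformly in $t$. The sums defining $\len_{\rho^\pm}$ do not decrease under refinement, and the formula follows.
\end{proof}

Let $\Mm$ be the set of probability measures $\mu$ on $M$ such that $\int H\,d\mu\le q(H)$ for all smooth $H$. It is $\Ham$-invariant and closed under averaging. A linear functional dominated by $\max$ is a probability measure, so the Hahn--Banach theorem gives
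\begin{equation}\label{eq:HB}
q(H)=\max_{\mu\in\Mm}\int H\,d\mu .
\end{equation}
We will show that $q=\max$ whenever $\rho^+\not\equiv0$. The first step is to find a measure in $\Mm$ that is concentrated on a set of small volume.

\subsection{Concentrating a measure}

The next lemma combines a cutoff in the manner of Eliashberg--Polterovich~\cite{EP} with the commutator estimate behind Sikorav's trick~\cite{Si}.

\begin{lemma}\label{le:move}
Given $g\in\Ham$ and $\eps>0$, there is $d>0$ with the following property. If $K\in C^\infty(M)$ is supported in a finite union of disjoint compact sets $C_i$ of diameter less than $d$, then the Hofer distance between $\phi^{K\circ g^{-1}}$ and $\phi^K$ is at most $\eps$.
\end{lemma}

\begin{proof}
Let $F_t$ generate a path $g_t$ from the identity to $g$. Choose points $x_i\in C_i$, and cutoff functions $0\le\beta_i\le1$ that equal $1$ near $C_i$ and have disjoint supports of diameter less than $d$. The flow $g'_t$ of
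\[
F'_t=\sum_i(\beta_i\circ g_t^{-1})\,\bigl(F_t-F_t(g_tx_i)\bigr)
\]
agrees with $g_t$ on each $C_i$. Moreover $|F'_t|\le Cd$, where $C$ depends only on $F$ and the Riemannian metric. Put $g'=g'_1$. Then $K\circ g^{-1}=K\circ g'^{-1}$, so that $\phi^{K\circ g^{-1}}(\phi^K)^{-1}$ is the commutator of $g'$ and $\phi^K$. Its Hofer norm is at most $2\rho(g')\le4Cd$.
\end{proof}

\begin{lemma}\label{le:thin}
Suppose that $\rho^+\not\equiv0$, and let $0<\eps<1/4$. Then there are $\mu\in\Mm$ and an open set $Z$ with $\vol Z<\eps$ and $\mu(Z)>1-4\eps$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\rho^+(\phi)>0$, and a Hamiltonian $H_t$ generating it with $(1-\eps)\Ll^+(H)<\rho^+(\phi)$. The $\rho^+$-length of this path is at least $\rho^+(\phi)$. So by Lemma~\ref{le:q} there is a time $t$ at which
\[
q(H_t)-\av{H_t}>(1-\eps)\bigl(\max H_t-\av{H_t}\bigr).
\]
This $H_t$ is nonconstant. The function $G=(\max H_t-H_t)/(\max H_t-\av{H_t})$ satisfies
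\[
G\ge0,\qquad \av G=1,\qquad q(-G)>-\eps .
\]
Fix $\tau>0$ with $f(-\tau G)>-\eps\tau$. Fix also $g_1,\dots,g_m\in\Ham$ with $\frac1m\sum_jG\circ g_j>3/4$.

Now let $d$ be small. By shrinking the simplices of a fine triangulation, choose disjoint compact sets $C_i$ of diameter less than $d$, and smooth functions $0\le\chi_i\le1$ supported in $C_i$, such that $\sum\chi_i=1$ outside a set of volume less than $\eps$. Put
\[
K_j=\frac1m\sum_i\Bigl(\min_{C_i}G\circ g_j\Bigr)\chi_i,\qquad K=\sum_jK_j .
\]
The functions $K_j$ Poisson commute, and $0\le K_j\circ g_j^{-1}\le G/m$. If $d$ is small enough, then $K\ge1/2$ wherever $\sum\chi_i=1$. So $Z=\{K<1/2\}$ has volume less than $\eps$.

Write $\phi^{-\tau G}=(\phi^{-\tau G/m})^m$, and use \eqref{eq:comp} to replace the factors one at a time. Since $K_j\circ g_j^{-1}\le G/m$, the $j$th replacement costs at most $\tau\av{G/m-K_j}$. Hence
\[
f(-\tau G)\le\rho^+\Bigl(\prod_j\phi^{-\tau K_j\circ g_j^{-1}}\Bigr)-\tau\av K .
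\]
By Lemma~\ref{le:move}, for small $d$ this product is within Hofer distance $\eps\tau$ of $\prod_j\phi^{-\tau K_j}=\phi^{-\tau K}$. Therefore
\[
q(-K)\ge f(-\tau K)/\tau\ge f(-\tau G)/\tau-\eps>-2\eps .
\]
By \eqref{eq:HB}, some $\mu\in\Mm$ has $\int K\,d\mu<2\eps$. Then $\mu(M\setminus Z)<4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $\rho^+\not\equiv0$, so that $\rho_a$ is a norm. Let $H\in C^\infty(M)$ have $\max H=0$. Fix $\eta>0$, put $B=\{H>-\eta\}$, and take $\mu$ and $Z$ from Lemma~\ref{le:thin} with $\eps<\vol B$.

We may assume that $\mu$ is absolutely continuous. To see this, choose functions $F_1,\dots,F_k$ whose symplectic gradients span every tangent space, and put $g_s=\phi^{s_1F_1}\cdots\phi^{s_kF_k}$. For small $\delta$, each map $s\mapsto g_s(x)$ is a submersion on the ball $|s|<\delta$. So the average of the measures $(g_s)_*\mu$ over this ball is an absolutely continuous element of $\Mm$. It tends weakly to $\mu$ as $\delta\to0$. Since $Z$ is open, the inequality $\mu(Z)>1-4\eps$ persists.

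Katok's lemma now gives $g\in\Ham$ with $\mu(g^{-1}B)>1-4\eps$. Hence
\[
q(H)=q(H\circ g)\ge\int H\circ g\,d\mu\ge-\eta+4\eps\min H .
\]
Letting $\eps$ and then $\eta$ tend to $0$, we find $q(H)=0$. Since $q(H+c)=q(H)+c$ for constants $c$, it follows that $q=\max$.

Lemma~\ref{le:q} gives $\len_{\rho^\pm}=\Ll^\pm$. Passing to common refinements, $\len_{\rho_a}=\len_{\rho^+}+\len_{\rho^-}=\Ll$. So the locally shortest paths for $\rho_a$ are exactly the $\rho$-geodesics. By~\cite[Theorem~1.6(i)]{Mc}, these are the regular paths with a fixed maximum and a fixed minimum at each moment.
\end{proof}

\section{Geodesics}\label{sec:geod}

Let $u\in H^2(P_\la;\R)$ be the coupling class, that is, the extension of $[\om]$ with $u^{n+1}=0$. Following~\cite[Definition~4.6]{Mc}, a {\bf good section of weight $0$} in $P=P_\la$ is a section class $A$ with
\[
u(A)=0,\qquad n_P([M],[M],pt;A)\ne0 .
\]
If there is one, then nonsqueezing holds for $\la$ by~\cite[Lemma~4.7]{Mc}. So, apart from its last sentence, Theorem~\ref{thm:ns} follows from the next result, which is proved in \S\ref{sec:qh}.

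\begin{prop}\label{prop:good}
Under either condition of Theorem~\ref{thm:ns}, $P_\la$ has a good section of weight $0$. Under condition (b), also $w(\la)=0$.
\end{prop}

We also use the following facts from~\cite{Mc}, which go back to Lalonde--McDuff~\cite{LM} and McDuff--Slimowitz~\cite{MSl}. Suppose that $\phi^H=\phi^K$.

\begin{itemize}
\item[(F1)] Gluing the region over the graph of $K$ to the region under the graph of $H$ produces a fibration $P_{K,H}=P_\la$ with $\ell^+(\la)\le\Ll^+(K)+\Ll^-(H)$. See~\cite[\S2]{Mc}.
\item[(F2)] Suppose that $P_{K,H}$ has a good section of weight $0$. If $H$ is sufficiently $C^2$-small and has a fixed maximum, or if $H$ is slow, then $\Ll^+(K)\ge\Ll^+(H)$. The required smallness does not depend on $K$. For the first case see~\cite[Lemmas~3.1, 3.2]{Mc}, and for the second the proof of~\cite[Proposition~1.9]{Mc}.
\item[(F3)] A path with no fixed maximum does not minimize $\Ll^+$ in its homotopy class. See~\cite[Lemma~3.3]{Mc}.
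\item[(F4)] Each element of a small $C^2$-neighborhood of the identity is generated by a $C^2$-small Hamiltonian with a fixed maximum and a fixed minimum. See the proof of~\cite[Proposition~1.8]{Mc}.
\end{itemize}

\begin{lemma}\label{le:rw}
$M$ has lopsided loops if and only if $r_w=0$.
\end{lemma}

\begin{proof}
Lopsided loops clearly force $r_w=0$. Conversely, if $r_w=0$, choose $\la_i$ with $w(\la_i)<0$ and $\ell^+(\la_i)\le i^{-2}$. By Proposition~\ref{prop:good}, condition (b) fails for $\la_i$. Thus $\hbar<\infty$ and $w(\la_i)\le i^{-2}-\hbar/(n+1)$. It follows that $\ell^+(i\la_i)\to0$ and $w(i\la_i)\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and of the first claim in Proposition~\ref{prop:slow}]
Put $\eps_0=\min(r_w,\hbar/(n+1))$. Let $H$ be as in (F2), with $\Ll(H)\le\eps_0$. Suppose that $\phi^K=\phi^H$ and $\Ll^+(K)<\Ll^+(H)$. By (F1), the loop $\la$ of $P_{K,H}$ has $\ell^+(\la)<\Ll(H)\le\eps_0$. Then $w(\la)\ge0$ by the definition of $r_w$, and so condition (b) holds. Proposition~\ref{prop:good} and (F2) now give $\Ll^+(K)\ge\Ll^+(H)$, a contradiction. Therefore
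\[
\rho^+(\phi^H)=\Ll^+(H).
\]
Reversing the path gives the corresponding statement for $\rho^-$ and fixed minima. This proves the claim about slow Hamiltonians.

If there are no lopsided loops, then $\eps_0>0$ by Lemma~\ref{le:rw}. A short piece of a smooth path is $C^2$-small when parametrized by $[0,1]$. So a regular path with a fixed maximum at each moment is a $\rho^+$-geodesic, and in particular $\rho^+\not\equiv0$. The converse follows from (F3). The case of $\rho^-$ is symmetric, and a path is a $\rho_a$-geodesic exactly when it is a geodesic for both $\rho^+$ and $\rho^-$.

Finally, let $\phi$ be near the identity and take $H$ from (F4). Then $\rho^\pm(\phi)=\Ll^\pm(H)$, and these numbers are positive unless $\phi$ is the identity. Also $\Ll(H)=\rho_a(\phi)\le\rho_f(\phi)\le\rho(\phi)\le\Ll(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(i)]
Fix $\delta>0$ with $3\delta<\hbar/(n+1)$, and choose $\eps>0$ such that $\rho_a<\eps$ implies $\rho_f<\delta$. Let $\{\psi_t\}$ be a based loop in class $\la$ with $\Ll^+<\eps$. Its parts before and after time $t$ bound $\rho^+(\psi_t)$ and $\rho^-(\psi_t)$, so $\rho_a(\psi_t)<\eps$ for all $t$.

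Cut the loop at times $t_0,\dots,t_N$ into pieces of Hofer length less than $\delta$. Let $\tilde\psi_k$ be the lift of $\psi_{t_k}$ given by the loop. Choose a lift $\tilde\theta_k$ of the same element with $(\tilde\rho^++\tilde\rho^-)(\tilde\theta_k)<\delta$, taking the identity for $k=0$ and $k=N$. The elements
\[
\la_k=\tilde\theta_k^{-1}\tilde\psi_k\tilde\psi_{k-1}^{-1}\tilde\theta_{k-1}\in\pi_1(\Ham)
\]
have sum $\la$ and satisfy $\ell^+(\la_k)+\ell^-(\la_k)<3\delta$. Because $w\ge-\ell^-$, each $-\la_k$ satisfies (b), and so $w(-\la_k)=0$. By subadditivity, $w(\la)\ge-w(-\la)\ge0$. Thus $r_w\ge\eps$.
\end{proof}

\section{Quantum homology and nonsqueezing}\label{sec:qh}

As in~\cite[\S4.3]{Mc} and~\cite{Mmon}, the source of a section with $u(A)=0$ is the relation $u^{n+1}=0$. The difficulty pointed out in~\cite[Remark~4.15]{Mc} is that $P_\la$ may have fiberwise Gromov--Witten invariants of very small energy, which $\hbar$ does not control. We avoid it by using an identity in which those invariants only need to have positive energy.

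\subsection{Preliminaries}\label{ss:prelim}

Let $\Lambda$ be the field of series $\sum r_iT^{\eps_i}$ with $r_i,\eps_i\in\R$ and $\eps_i\to-\infty$. For a scalar, vector or matrix $x$ over $\Lambda$, let $v(x)$ be the largest exponent that occurs in it, with $v(0)=-\infty$. We write $O(T^c)$ for a term with $v\le c$. The derivation $D=-T\,d/dT$ acts on the entries of $x$. It satisfies $v(Dx)\le v(x)$, with equality if $v(x)\ne0$. If $\hbar=\infty$, it should be read below as a sufficiently large finite number.

All homology is taken in even degrees with real coefficients. The quantum product on $H_{\rm ev}(M)\otimes\Lambda$ is defined by $(a*b)\cdot c=\sum_Bn_M(a,b,c;B)T^{-\om(B)}$. It is commutative, has unit $\one=[M]$, and satisfies
\begin{equation}\label{eq:hbar}
a*b=a\cap b+O(T^{v(a)+v(b)-\hbar}).
\end{equation}
Let $W$ be the operator of quantum multiplication by $h$.

Put $P=P_\la$. Let $\iota:H_{\rm ev}(M)\to H_{\rm ev}(P)$ be induced by the inclusion of a fiber, and let $j:H_{\rm ev}(P)\to H_{\rm ev}(M)$ be intersection with the fiber. The Wang sequence shows that $\ker j=\operatorname{im}\iota$. The degree of $A\in H_2(P)$ is $A\cdot[M]$.

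The invariants of $P$ can be computed with an almost complex structure for which $P\to S^2$ is holomorphic, so they vanish in negative degrees. Every form $\Omega$ as above has class $u+\area(P,\Omega)\PD[M]$, and the invariants do not depend on $\Omega$. Hence a class $A\ne0$ with a nonzero invariant has $u(A)>0$ if its degree is $0$, and $u(A)\ge-\ell^+(\la)$ if its degree is $1$. Define operators $U$ and $L$ on $H_{\rm ev}(P)\otimes\Lambda$ by
\begin{align*}
Ux\cdot z&=\sum_{\deg A=0}n_P(\PD u,x,z;A)\,T^{-u(A)},\\
Lx\cdot z&=\sum_{\deg A=1}n_P([M],x,z;A)\,T^{-u(A)}.
\end{align*}
Then $U$ differs from intersection with $\PD u$ by terms of negative valuation, and $v(L)\le\ell^+(\la)$.

The Seidel element is $S=S(\la)=jL\iota\one$. Its coefficient of $\one$ is
\[
s=\sum_{\deg A=1}n_P([M],[M],pt;A)\,T^{-u(A)}.
\]
So if $v(s)=0$, there is a good section of weight $0$. Besides the usual axioms for Gromov--Witten invariants, we need two standard facts.

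\begin{itemize}
\item[(Q1)] $jU=Wj$. This is the formula $n_P(\iota a,x,z;\iota B)=n_M(a,jx,jz;B)$ of~\cite[Proposition~1.6]{Mq}.
\item[(Q2)] The operator $\Ss=jL\iota$ is quantum multiplication by $S$, and $\la\mapsto S(\la)$ is a homomorphism to the group of units. See~\cite{Se,Mq} and~\cite[Chapter~11]{MS}.
\end{itemize}

In particular $v(S)\le\ell^+(\la)$ and $v(S^{-1})\le\ell^-(\la)$. Together with the inequality $v(a*b)\le v(a)+v(b)$, this gives the properties of $w$ stated in the introduction.

\subsection{Differentiating the Seidel operator}

The next identity is an instance of associativity in the quantum homology of $P$. For circle actions it is closely related to the fact that shift operators commute with the quantum connection; see for example~\cite{Ir}.

\begin{lemma}\label{le:id}
For all $k\ge1$,
\[
jL\,U^k[P]=\sum_{i=0}^{k-1}W^i\,(D\Ss)\,W^{k-1-i}\one ,
\]
and $jL[P]=0$.
\end{lemma}

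\begin{proof}
Record the degree of a class by a formal variable $Y$. By the divisor axiom, the operators of quantum multiplication in $P$ by $[M]$ and by $\PD u$ are, modulo $Y^2$,
\[
\iota j+YL\qquad\text{and}\qquad U+Y\,DL .
\]
They commute. Comparing the coefficients of $Y$ gives
\[
\iota j\,(DL)+LU=UL+(DL)\,\iota j .
\]
Apply $j$ on the left. Since $j\iota=0$, facts (Q1) and (Q2) give
\[
(jL)\,U=W\,(jL)+(D\Ss)\,j .
\]
The fundamental class axiom says that $L[P]=0$, and (Q1) gives $jU^i[P]=W^i\one$. The formula follows by induction on $k$.
\end{proof}

\begin{lemma}\label{le:zero}
If $\ell^+(\la)+v(S^{-1})<\hbar$, then $v(s)=0$.
\end{lemma}

\begin{proof}
Put $\alpha=\ell^+(\la)$, $\beta=v(S^{-1})$ and $z=U^{n+1}[P]$. The constant term of $z$ is dual to $u^{n+1}=0$, so $v(z)<0$. Also $jz=W^{n+1}\one=O(T^{-\hbar})$, because $h^{n+1}=0$. Hence each coefficient of $z$ with exponent greater than $-\hbar$ lies in $\ker j=\operatorname{im}\iota$, and we may write
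\[
z=\iota y+O(T^{-\hbar}),\qquad v(y)<0 .
\]
It follows that $jLz=S*y+O(T^{\alpha-\hbar})$.

By \eqref{eq:hbar}, the operator $\Ss$ is intersection with $S$ up to $O(T^{\alpha-\hbar})$. So $D\Ss$ is intersection with $DS$ up to the same order. Similarly, $W$ is intersection with $h$ up to $O(T^{-\hbar})$. Since $h^n$ is a nonzero multiple of the point class, $DS\cap h^n=(Ds)h^n$. Thus Lemma~\ref{le:id} with $k=n+1$ becomes
\[
S*y=(n+1)(Ds)\,h^n+O(T^{\alpha-\hbar}).
\]
Let $s'$ be the coefficient of $\one$ in $S^{-1}$. Multiplying by $S^{-1}$ and using \eqref{eq:hbar} again, we get
\[
y=(n+1)\,s'(Ds)\,h^n+O(T^{\alpha+\beta-\hbar}).
\]
Since $\alpha+\beta<\hbar$ and $v(y)<0$, this shows that $v(s'Ds)<0$.

On the other hand, $S*S^{-1}=\one$ and \eqref{eq:hbar} imply that $ss'=1+O(T^{\alpha+\beta-\hbar})$. So $s\ne0$ and $v(s')=-v(s)$. Therefore $v(Ds)<v(s)$, which is possible only if $v(s)=0$.
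\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Since $v(S^{-1})\le\ell^-(\la)$, case (a) follows at once from Lemma~\ref{le:zero}.

Assume (b). Put $\alpha=\ell^+(\la)$ and $\hbar'=\hbar/(n+1)$, and write $S=s\one+x$. Then $v(s)\le\alpha$ and $v(x)\le\alpha$. The classical $(n+1)$st power of $x$ vanishes for reasons of dimension. So $v(x^{*(n+1)})\le(n+1)\alpha-\hbar$ by \eqref{eq:hbar}, and hence
\begin{equation}\label{eq:pow}
v(x^{*k})\le k\alpha-\Bigl\lfloor\frac k{n+1}\Bigr\rfloor\hbar\le k(\alpha-\hbar')+\hbar .
\end{equation}
Expanding $S^m$ by the binomial theorem, we find $w(\la)\le\max(v(s),\alpha-\hbar')$. But $w(\la)>\alpha-\hbar'$ by (b). Therefore $v(s)\ge w(\la)$, and the number $d=\alpha-v(s)$ lies in $[0,\hbar')$.

Write $k=p(n+1)+i$ with $0\le i\le n$. By \eqref{eq:pow},
\[
v\bigl((x/s)^{*k}\bigr)\le id+p\bigl((n+1)d-\hbar\bigr).
\]
This is at most $nd$, and tends to $-\infty$ with $k$. So for $m\ge1$ the series $S^{-m}=s^{-m}\sum_k\binom{-m}{k}(x/s)^{*k}$ converges, and
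\[
v(S^{-m})\le-m\,v(s)+nd .
\]
For $m=1$ this gives $\alpha+v(S^{-1})\le(n+1)d<\hbar$. Hence $v(s)=0$ by Lemma~\ref{le:zero}, and in particular $w(\la)\le0$. Finally, $v(S^m)\ge-v(S^{-m})\ge-nd$ for all $m\ge1$, so $w(\la)=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Complete intersections}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(ii)]
Let $c_{\rm vert}$ be the first Chern class of the vertical tangent bundle of $P$. Two spherical classes of degree $1$ differ by a spherical class of the fiber. So $I=u(A)-\kappa c_{\rm vert}(A)$ is the same for all of them. The term of $\Ss$ coming from $A$ raises dimension by $2c_{\rm vert}(A)$. Let $\Delta$ act on $H_{2k}(M)$ as multiplication by $k$. Then there is an invertible real matrix $R$ such that
\begin{equation}\label{eq:homog}
\Ss^m=T^{-mI}\,T^{-\kappa\Delta}R^m\,T^{\kappa\Delta},\qquad m\in\Z .
\end{equation}
Thus $w(\la)=-I$, and we must show that $I=0$.

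Let $V$ be the $\Lambda$-span of $\one,h,\dots,h^n$. The intersection pairing is nondegenerate on $V$, and $W$ is self-adjoint and preserves $V$. So the orthogonal projection $E$ onto $V$ is a real matrix that commutes with $W$ and $\Delta$. Let $\Pi$ be the characteristic polynomial of $W_V=W|_V$. It is monic of degree $n+1$, and its other coefficients have negative valuation. Therefore $\Pi(U)[P]$ has negative valuation. Since $j\,\Pi(U)[P]=\Pi(W)\one=0$, we can write $\Pi(U)[P]=\iota y$ with $v(y)<0$.

Lemma~\ref{le:id} says that $\Ss y$ is the derivative at $\eps=0$ of $\Pi(W+\eps D\Ss)\one$. Both $\Ss$ and $E$ commute with $W$. So, putting $X=E\,\Ss^{-1}(D\Ss)|_V$, we have
\[
Ey=\frac d{d\eps}\Big|_{\eps=0}\Pi(W_V+\eps X)\one .
\]
Differentiating the Cayley--Hamilton identity for $W_V+\eps X$ shows that the right hand side is $(\tr X)W^n\one$ plus a combination of the $W^k\one$ with $k<n$. As $W^k\one=h^k+O(T^{-\hbar})$ and $v(Ey)<0$, it follows that $v(\tr X)<0$. But by \eqref{eq:homog},
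\[
\tr X=(n+1)I+\kappa\tr\bigl(ER^{-1}\Delta R-E\Delta\bigr)
\]
is a real number. Hence it is zero. The same argument applied to $m\la$ gives
\begin{equation}\label{eq:trace}
(n+1)mI+\kappa\tr\bigl(ER^{-m}\Delta R^m-E\Delta\bigr)=0,\qquad m\in\Z .
\end{equation}

After replacing $\la$ by a positive multiple, we may assume that the subgroup of $\C^\times$ generated by the eigenvalues of $R$ is torsion free, and hence free. Choosing logarithms of a basis, we get a subgroup $\Gamma\subset\C$ on which $\exp$ is injective, and a complex matrix $N$ with eigenvalues in $\Gamma$ such that $e^N=R$. The function
\[
F(t)=(n+1)tI+\kappa\tr\bigl(Ee^{-tN}\Delta e^{tN}-E\Delta\bigr)
\]
is a finite sum of terms $p_b(t)e^{bt}$, with $b\in\Gamma$ and $p_b$ a polynomial. It vanishes on $\Z$ by \eqref{eq:trace}, and the numbers $e^b$ are distinct. So $F$ vanishes identically. Since $E$ commutes with $\Delta$,
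\[
0=F'(0)=(n+1)I+\kappa\tr\bigl(E[\Delta,N]\bigr)=(n+1)I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(iii)]
Here $c_1$ is a multiple of $[\om]$. By the Lefschetz theorems, the classes fixed by the monodromy of the family of smooth complete intersections of the given multidegree are the polynomials in $h$. Gromov--Witten invariants are deformation invariant, so each $h*h^k$ is fixed by the monodromy and lies in $V$. Thus (ii) applies unless $c_1=0$.

If $c_1=0$, all spherical classes of degree $1$ have the same $c_{\rm vert}$. Then $\Ss$ shifts dimension by a fixed amount, which is zero because $\Ss$ is invertible. So $S=s\one$. Also $W$ lowers dimension by $2$, so that $W^{n+1}=0$ and $U^{n+1}[P]=\iota y$ with $v(y)<0$. Lemma~\ref{le:id} gives $sy=(n+1)(Ds)W^n\one$. Since $v(W^n\one)=0$, we get $v(Ds)<v(s)$. Hence $w(\la)=v(s)=0$.
\end{proof}

\subsection{The constants are optimal}

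Give $\CP^n$ the form for which a line has area $1$. Then $\hbar=1$, and $r_w=\infty$ by Proposition~\ref{prop:ex}. The function $H=|z_0|^2/|z|^2$ has range $[0,1]$ and mean value $1/(n+1)$, and generates a circle action whose nonconstant orbits have period $1$. For $0<t<1$, the function $tH$ is slow and $\Ll(tH)=t$. Since $\phi^{tH}=\phi^{(t-1)H}$,
\[
\rho^+(\phi^{tH})\le\frac{1-t}{n+1}<\frac{nt}{n+1}=\Ll^+(tH)\qquad\text{whenever } t>\frac1{n+1}.
\]
This completes the proof of Proposition~\ref{prop:slow}.

Next, for $\delta>0$ consider the toric manifold with moment polytope
\[
x_0,\dots,x_n\ge0,\qquad x_1+\dots+x_n\le1,\qquad x_0+\dots+x_n\le1+\delta .
\]
It is the blow up of $\CP^{n+1}$ along the axis of a pencil of hyperplanes. The pencil exhibits it as $P_\la$, where $\la$ is the above circle action with one of its two orientations. Thus $\ell^+(\la)+\ell^-(\la)\le1$ and $w(\la)=0$. The area of this fibration is $\delta+1/(n+1)$, so $\ell^+(\la)\le1/(n+1)$.

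The polytope contains the standard simplex at its vertex $0$, so the manifold contains balls with $\pi r^2$ arbitrarily close to $1$. For small $\delta$ this violates nonsqueezing. Hence neither (a) nor (b) holds for $\la$, and the two upper bounds just found are equalities. This completes the proof of Theorem~\ref{thm:ns}.

\begin{thebibliography}{99}

\bibitem{Br} M. Branson, Symplectic manifolds with vanishing action--Maslov homomorphism, arXiv:0910.5259.

\bibitem{BS} L. Buhovsky and M. Stoki\'c, Flexibility of the Hamiltonian adjoint action and classification of bi-invariant metrics, arXiv:2510.26590.

\bibitem{EP} Y. Eliashberg and L. Polterovich, Bi-invariant metrics on the group of Hamiltonian diffeomorphisms, {\it Internat. J. Math.} {\bf 4} (1993), 727--738.

\bibitem{Ir} H. Iritani, Shift operators and toric mirror theorem, {\it Geom. Topol.} {\bf 21} (2017), 315--343.

\bibitem{K} A. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, {\it Math. USSR Izv.} {\bf 7} (1973), 535--571.

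\bibitem{LM} F. Lalonde and D. McDuff, Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, I and II, {\it Invent. Math.} {\bf 122} (1995), 1--69.

\bibitem{Mq} D. McDuff, Quantum homology of fibrations over $S^2$, {\it Internat. J. Math.} {\bf 11} (2000), 665--721; arXiv:math/9905092.

\bibitem{Mc} D. McDuff, Geometric variants of the Hofer norm, {\it J. Symplectic Geom.} {\bf 1} (2002), 197--252; revised 2006, arXiv:math/0103089.

\bibitem{Mlec} D. McDuff, Lectures on groups of symplectomorphisms, arXiv:math/0201032.

\bibitem{Mmon} D. McDuff, Monodromy in Hamiltonian Floer theory, {\it Comment. Math. Helv.} {\bf 85} (2010), 95--133; arXiv:0801.1328.

\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc., 2004.

\bibitem{MSl} D. McDuff and J. Slimowitz, Hofer--Zehnder capacity and length minimizing Hamiltonian paths, {\it Geom. Topol.} {\bf 5} (2001), 799--830.

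\bibitem{OW} Y. Ostrover and R. Wagner, On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms, {\it Int. Math. Res. Not.} (2005); arXiv:math/0501143.

\bibitem{Pac} L. Polterovich, Hamiltonian loops and Arnold's principle, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 180} (1997), 181--187.

\bibitem{Perg} L. Polterovich, Hamiltonian loops from the ergodic point of view, {\it J. Eur. Math. Soc.} {\bf 1} (1999), 87--107; arXiv:math/9806152.

\bibitem{Pbk} L. Polterovich, {\it The Geometry of the Group of Symplectic Diffeomorphisms}, Birkh\"auser, 2001.

\bibitem{Se} P. Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, {\it Geom. Funct. Anal.} {\bf 7} (1997), 1046--1095.

\bibitem{Si} J.-C. Sikorav, {\it Syst\`emes hamiltoniens et topologie symplectique}, ETS Editrice, Pisa, 1990.

\end{thebibliography}

\end{document}
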